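\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\LB}{\mathscr{L}(\mathcal{B})}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfS}{\mathbf{S}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Asmp}[Thm]{Assumption}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the generalized uniform laws]{A short proof of the generalized uniform laws for tied-down occupation times}
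\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aaronson and Sera showed that the occupation times of an infinite ergodic transformation, conditioned on a visit to a reference set at the final time, converge to a Barlow--Pitman--Yor generalized uniform distribution. We give a short proof of their theorem, under the same assumptions and with the same convergence in operator norm. The main step is a local large deviation estimate. We obtain it by induction on the number of returns, with no truncation of the excursions.
\end{abstract}

\subjclass[2020]{Primary 37A40; Secondary 37A50, 60F05, 60K05}
\keywords{infinite ergodic theory, operator renewal theory, local large deviations, generalized uniform laws}

\maketitle

\section{Introduction}

The fraction of a time interval $[0,t]$ that Brownian motion spends above its starting point is arcsine distributed. It becomes uniformly distributed when the path is tied down at time $t$. Both facts are due to L\'evy \cite{Levy}, and Barlow, Pitman and Yor \cite{BPY} extended both to skew Bessel processes on several rays. For infinite ergodic transformations, arcsine laws were found by Thaler \cite{Tha} and developed in \cite{ThZw,SerYan}. The uniform laws are due to Aaronson and Sera \cite{AS}.

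This paper gives a simpler proof of the main results of \cite{AS}, namely Theorems 4.1 and 4.2 there. The following example shows what they say in a concrete case.

\begin{Ex}[Boole's transformation]
Consider $f(x)=x-1/x$ on $\bR$ and the interval $Y=[-1/\sqrt2,1/\sqrt2]$. Choose the initial point according to a law $\nu$ with a continuous, compactly supported density. Let $S(n)$ count the points $f(x),\dots,f^n(x)$ lying to the left of $Y$. Then, for $t\in[0,1]$,
\[
 \nu\Big[\frac{S(n)}{n}\le t\Big]\to\frac2\pi\arcsin\sqrt t,
 \qquad
 \nu\Big[\frac{S(n)}{n}\le t\ \Big|\ f^{-n}(Y)\Big]\to t,
 \qquad\text{as $n\to\infty$}.
\]
The first limit is in \cite{Tha} and the second in \cite{AS}. The abstract assumptions used below are verified for this map, and for other intermittent maps, in \cite[Section 8]{AS}.
\end{Ex}

The proof in \cite{AS} follows the scheme that Doney \cite{Don} and Gou\"ezel \cite{Gou11} used for the strong renewal theorem. One sums over the number $k$ of returns to $Y$, using a local limit theorem for large $k$ and a local large deviation estimate for small $k$. We keep this scheme. Our proof of the local limit theorem is the usual Fourier argument, as in \cite{AaDe,AS}.

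The difficulty lies in the large deviation estimate. The bounds of \cite{CarDon,MT22}, which assume only regularly varying tails, are too weak here when the tail index is at most $1/2$. In \cite[Section 5.3]{AS} the excursions are truncated at an intermediate scale, and four cases are estimated according to the number and size of the long excursions. That argument rests on two lemmas about truncated operators \cite[Lemmas 5.5 and 5.6]{AS}, which are stated without proof as extensions of \cite[Lemmas 3.1 and 3.2]{Gou11}. We replace the four cases and both lemmas by two observations.

\begin{enumerate}
\item Let $R(z)$ be the generating function of one excursion, and let $P$ denote integration over $Y$. The coefficients of $PR(z)^k$ are bounded by probabilities, and $(I-P)R(z)^l$ is uniformly small for some $l$. This is enough to bound the sum of the norms of the coefficients of $R(z)^k$, uniformly in $k$ (Lemma \ref{Lem:mass}).
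\item The total duration $n$ of $k$ excursions is the sum of their lengths. Inserting this identity in the $k$-fold convolution bounds the quantity for $k$ returns by the same quantity for fewer returns. The resulting factor is less than one when $k$ is small compared with its typical size, and the local limit theorem covers all other $k$. An induction finishes the estimate (Section \ref{subsec:LLD}).
\end{enumerate}
The main theorem then follows from one application of dominated convergence.

Both observations use familiar devices. The first iterates an inequality in the manner of Doeblin and Fortet. It also needs a form of the operator-valued Wiener lemma \cite{BoPh}, which we prove by an elementary argument of the kind found in \cite{New}. The identity in the second is size-biasing, that is, differentiation of a generating function. This has a long history in renewal theory; see \cite{CNW} and, for operators, \cite{Sar,Gou04}. What we contribute is the use of these devices in place of the truncation argument. The only outside results in our proofs are the perturbation theory of a simple eigenvalue and classical facts about regular variation.

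Section \ref{sec:limit} describes the limit distribution, and Section \ref{sec:setting} contains the notation and assumptions. The results are stated in Section \ref{sec:main}. Section \ref{sec:asymp} proves the two local estimates, and Sections \ref{sec:proof} and \ref{sec:proof2} deduce the theorems from them.

\section{The Barlow--Pitman--Yor distributions}\label{sec:limit}

Fix an integer $d\ge2$ and numbers $\alpha,\beta_1,\dots,\beta_d\in(0,1)$ with $\sum_j\beta_j=1$. For $x\in\bR^d$ we write $|x|=\sum_j|x_j|$. Let $\xi=(\xi_1,\dots,\xi_d)$ have independent positive coordinates with $\bE[e^{-\lambda\xi_j}]=e^{-\beta_j\lambda^\alpha}$ for $\lambda\ge0$. Then $\bE[|\xi|^{-\alpha}]=1/\Gamma(1+\alpha)$. For $w>0$, the vector $w^{1/\alpha}\xi$ has characteristic function $e^{-w\Psi(s)}$, where
\[
 \Psi(s)=\sum_{j=1}^d\beta_j|s_j|^\alpha e^{-i\sgn(s_j)\pi\alpha/2},\quad s\in\bR^d.
\]
It therefore has the continuous density
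\begin{equation}\label{eq:psi}
 \psi_w(x)=\frac1{(2\pi)^d}\int_{\bR^d}e^{-is\cdot x}e^{-w\Psi(s)}\,\rd s
 =w^{-d/\alpha}\psi_1(w^{-1/\alpha}x).
\end{equation}

\begin{Def}[\cite{BPY}, {\cite[Definition 2.1]{AS}}]
A random element $(U,W)$ of $[0,1]^d\times[0,\infty)$ has the \emph{generalized uniform distribution} if, for all bounded measurable $g$,
\[
 \bE[g(U,W)]=\Gamma(1+\alpha)\,\bE\big[g\big(\xi/|\xi|,|\xi|^{-\alpha}\big)\,|\xi|^{-\alpha}\big].
\]
\end{Def}

Give the simplex $\Delta=\{x\in[0,1]^d:|x|=1\}$ the measure $\rd x=\rd x_1\cdots\rd x_{d-1}$. For $x\in\Delta$ and $w>0$, substitute $r=w^{-1/\alpha}$ and $y=rx$. Then $\rd y=r^{d-1}\rd r\,\rd x$ and $|\rd w|=\alpha r^{-\alpha-1}|\rd r|$, so \eqref{eq:psi} turns $\psi_w(x)\,\rd x\,\rd w$ into $\alpha|y|^{-\alpha}\psi_1(y)\,\rd y$. Hence
\begin{equation}\label{eq:BPY}
 \bE[g(U,W)]=\Gamma(\alpha)\int_0^\infty\!\!\int_\Delta g(x,w)\psi_w(x)\,\rd x\,\rd w.
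\end{equation}
In particular, none of $U_1,\dots,U_d,W$ has an atom.

\section{Setting}\label{sec:setting}

The three assumptions below are those of \cite[Section 3]{AS}. Let $f$ be a conservative, ergodic, measure preserving transformation of a $\sigma$-finite measure space $(X,\cA,\mu)$.

\begin{Asmp}[dynamical separation]\label{A1}
There is a measurable partition of $X$ into sets $Y,A_1,\dots,A_d$ such that $\mu[Y]=1$, and such that $\mu[A_j]=\infty$ and $f^{-1}(A_j)\subset A_j\cup Y$ for every $j$.
\end{Asmp}

Put $S_A(n)=\sum_{i=1}^n1_A\circ f^i$ and $\bfS(n)=(S_{A_1}(n),\dots,S_{A_d}(n))$. On $Y$, let $\varphi_k$ be the time of the $k$th return to $Y$, with $\varphi_0=0$ and $\varphi=\varphi_1$. Let $F=f^\varphi$ be the first return map, which preserves $\mu|_Y$. By Assumption \ref{A1}, each excursion from $Y$ meets at most one of the sets $A_j$. For $m\ge1$, put
\[
 r_{j,m}=\mu[Y\cap\{S_{A_j}(\varphi)=m\}].
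\]

\begin{Asmp}[regular variation]\label{A2}
There is a function $\ell$, slowly varying at $\infty$, such that for every $j$
\[
 \sum_{m\ge n}r_{j,m}\sim\beta_jn^{-\alpha}\ell(n)
 \quad\text{and}\quad r_{j,n}=O(n^{-\alpha-1}\ell(n)),\quad\text{as $n\to\infty$}.
\]
\end{Asmp}

Let $R$ be the transfer operator of $F$ on $L^1(Y)$, so that $\int_Y(Ru)v\,\rd\mu=\int_Yu\,(v\circ F)\,\rd\mu$ for $v\in L^\infty(Y)$. Define $R_{0,0}u=R(1_{\{\varphi=1\}}u)$ and $R_{j,m}u=R(1_{\{S_{A_j}(\varphi)=m\}}u)$, and let
\[
 R(z)=R_{0,0}+\sum_{j=1}^d\sum_{m\ge1}z_j^mR_{j,m},\qquad |z_1|,\dots,|z_d|\le1.
\]
For $t\in\bR^d$ we write $z_t=(e^{it_1},\dots,e^{it_d})$. Thus $R(z_0)=R$.

\begin{Asmp}[aperiodic renewal sequence]\label{A3}
There is a complex Banach space $\cB\subset L^\infty(Y)$, containing the constants and satisfying $\|u\|_{L^\infty}\le\|u\|_{\cB}$, with the following properties. Here $\LB$ is the algebra of bounded operators on $\cB$, and $\|\cdot\|$ is its norm.
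\begin{enumerate}
\item $R$ and all $R_{j,m}$ belong to $\LB$, and $\|R_{j,m}\|\le Cr_{j,m}$ for $1\le j\le d$, $m\ge1$.
\item The number $1$ is a simple isolated eigenvalue of $R\in\LB$, and the remaining spectrum is a compact subset of the open unit disc.
\item For $t\in[-\pi,\pi]^d\setminus\{0\}$, the spectral radius of $R(z_t)\in\LB$ is less than $1$.
\end{enumerate}
\end{Asmp}

Let $Pu=\int_Yu\,\rd\mu$, viewed as a constant function. Since $R1=1$ and $PR=P$, the operator $P$ is the eigenprojection of $R$ at $1$.

The normalizing function is
\[
 b_t=\frac1{\Gamma(1-\alpha)\,\mu[Y\cap\{\varphi\ge\lfloor t\rfloor\}]},\qquad t>0.
\]
It is nondecreasing, bounded away from zero, and asymptotic to $t^\alpha/(\Gamma(1-\alpha)\ell(t))$. In particular $r_{j,m}=O(1/(mb_m))$. Put $\kappa(\theta)=1/b_{1/|\theta|}$ for $\theta\neq0$, and $\kappa(0)=0$.

We use three classical facts about regular variation. Karamata's theorem \cite[Section 1.5.6]{BGT} gives
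\begin{equation}\label{eq:Karamata}
 \sum_{m\le n}\frac1{b_m}=O\Big(\frac n{b_n}\Big),\qquad
 \sum_{m>n}\frac1{mb_m}=O\Big(\frac1{b_n}\Big),\qquad
 \sum_{m\le n}\frac{b_m}m=O(b_n).
\end{equation}
Potter's bounds \cite[Theorem 1.5.6]{BGT} give $c>0$ such that
\begin{equation}\label{eq:Potter}
 b_n\kappa(\theta/n)\ge c\min\{|\theta|,|\theta|^{\alpha/2}\},\qquad n\ge1,\ |\theta|\le\pi n.
\end{equation}
Finally, the expansion of a characteristic function in a stable domain of attraction \cite[Section 2.6]{IbrLin} gives
\begin{equation}\label{eq:charfn}
 \sum_{m\ge1}r_{j,m}(1-e^{im\theta})\sim\beta_je^{-i\sgn(\theta)\pi\alpha/2}\kappa(\theta),\qquad\text{as $\theta\to0$}.
\end{equation}

For $k\ge0$ and $\bfm\in\bZ_{\ge0}^d$, define $T_\bfm(k)u=R^k(1_{\{\bfS(\varphi_k)=\bfm\}}u)$. The identity $R(z)u=R(z^{\bfS(\varphi)}u)$ iterates to
\begin{equation}\label{eq:gf}
 R(z)^k=\sum_{\bfm}T_\bfm(k)z^\bfm,\qquad z^\bfm=z_1^{m_1}\cdots z_d^{m_d},
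\end{equation}
so $T_\bfm(k)\in\LB$. For $n\ge1$ and a bounded function $g$ on $[0,1]^d\times[0,\infty)$, put
\[
 T_{n,g}=\sum_{k=1}^n\ \sum_{|\bfm|=n-k}g\Big(\frac\bfm n,\frac k{b_n}\Big)T_\bfm(k).
\]
Let $L$ be the transfer operator of $f$ on $L^1(X)$. The set $Y\cap f^{-n}(Y)$ is the disjoint union of the sets $\{\varphi_k=n\}$, and $|\bfS(\varphi_k)|+k=\varphi_k$. Hence, for $u\in\cB$ extended by zero outside $Y$ and for measurable $g$,
\begin{equation}\label{eq:TL}
 T_{n,g}u=1_YL^n\Big[g\Big(\frac{\bfS(n)}n,\frac{S_Y(n)}{b_n}\Big)u\Big].
\end{equation}

\section{Main results}\label{sec:main}

Assumptions \ref{A1}, \ref{A2} and \ref{A3} are in force from now on, and $g:[0,1]^d\times[0,\infty)\to\bR$ is any bounded continuous function.

\begin{Thm}[{\cite[Theorem 4.1]{AS}}]\label{Thm:main}
As $n\to\infty$,
\[
 \Big\|\frac{\Gamma(\alpha)n}{b_n}T_{n,g}-\bE[g(U,W)]P\Big\|\to0.
\]
\end{Thm}

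The case $g\equiv1$ is Gou\"ezel's operator strong renewal theorem \cite[Theorem 1.4]{Gou11}. We do not use it.

To treat densities that are not supported on $Y$, we partition $X$, up to a null set, according to the first entrance into $Y$:
\[
 X_{0,0}=Y,\qquad X_{j,m}=f^{-m}(Y)\cap\bigcap_{i=0}^{m-1}f^{-i}(A_j)\quad(1\le j\le d,\ m\ge1).
\]
For $u\in L^1(X)$, the function $v_{j,m}=L^m(1_{X_{j,m}}u)$ is supported on $Y$.

\begin{Thm}[{\cite[Theorem 4.2]{AS}}]\label{Thm:ext}
Let $u\in L^1(X)$. Assume that every $v_{j,m}$ lies in $\cB$, that $\sum_{j,m}\|v_{j,m}\|_{\cB}<\infty$, and that $\|v_{j,m}\|_{\cB}=o(1/m)$ for each $j$. Then, as $n\to\infty$,
\[
 \frac{\Gamma(\alpha)n}{b_n}1_YL^n\Big[g\Big(\frac{\bfS(n)}n,\frac{S_Y(n)}{b_n}\Big)u\Big]
 \to\bE[g(U,W)]\int_Xu\,\rd\mu\quad\text{in $\cB$}.
\]
\end{Thm}

Integrating over a subset of $Y$ and dividing by the case $g\equiv1$ yields the conditional limit law.

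\begin{Cor}[generalized uniform laws, {\cite[Corollary 4.3]{AS}}]
Let $u$ be as in Theorem \ref{Thm:ext}, and suppose that $\rd\nu=u\,\rd\mu$ is a probability measure. Let $E\subset Y$ be measurable with $\mu[E]>0$. Then $\nu[f^{-n}(E)]\sim b_n\mu[E]/(\Gamma(\alpha)n)$, and the law of $(\bfS(n)/n,S_Y(n)/b_n)$ under $\nu[\,\cdot\mid f^{-n}(E)]$ converges weakly to that of $(U,W)$. Since the limit has atomless marginals, the joint distribution functions converge at every point.
\end{Cor}

\section{Asymptotic behavior of $T_\bfm(k)$}\label{sec:asymp}

\subsection{The two local estimates}

For $k,n\ge0$, put
\[
 \tau_k(n)=\sum_{|\bfm|=n-k}\|T_\bfm(k)\|.
\]
Thus $\tau_k(n)=0$ for $n<k$, and $\tau_0(n)=1_{\{n=0\}}$. The letters $c,C$ denote positive constants that do not depend on $k$ or $n$ and may change from line to line.

\begin{Prop}[local limit theorem]\label{Prop:LLT}
If $n\to\infty$ and $k/b_n\to w\in(0,\infty)$, then
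\begin{equation}\label{eq:LLT}
 \sup_{\bfm}\big\|n^dT_\bfm(k)-\psi_w(\bfm/n)P\big\|\to0.
\end{equation}
Moreover, for every $\varepsilon>0$ there is $C_\varepsilon$ such that, for $k,n\ge1$,
\begin{equation}\label{eq:large-k}
 n\tau_k(n)\le C_\varepsilon(b_n/k)^d\qquad\text{whenever }k\ge\varepsilon b_n.
\end{equation}
\end{Prop}

\begin{Prop}[local large deviation]\label{Prop:LLD}
There is $C$ such that $n\tau_k(n)\le Ck/b_n$ for all $k,n\ge1$.
\end{Prop}

These correspond to \cite[Propositions 5.1 and 5.2]{AS}.

\subsection{Proof of Proposition \ref{Prop:LLT}}

This subsection is standard; compare \cite{AaDe} and \cite[Section 5.2]{AS}. Write $\omega(t)=\sum_j\kappa(t_j)$. This function is bounded and tends to $0$ as $t\to0$.

\begin{Lem}\label{Lem:spec}
The following hold.
\begin{enumerate}
\item $\|R(z_t)^k\|\le Ce^{-ck\omega(t)}$ for $k\ge1$ and $t\in[-\pi,\pi]^d$.
\item If $n\to\infty$ and $k/b_n\to w\in(0,\infty)$, then $R(z_{s/n})^k\to e^{-w\Psi(s)}P$ in $\LB$ for each $s\in\bR^d$.
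\item There is $l\ge1$ with $\sup_t\|(I-P)R(z_t)^l\|\le1/4$.
\end{enumerate}
\end{Lem}

\begin{proof}
The map $t\mapsto R(z_t)$ is norm continuous. By perturbation theory \cite[Chapter IV, \S3]{Kat}, for $t$ in an open neighborhood $V$ of $0$ the operator $R(z_t)$ has a simple eigenvalue $\lambda(t)$ with eigenprojection $P(t)$. Both are continuous in $t$, with $\lambda(0)=1$ and $P(0)=P$. Moreover, for some $\rho<1$,
\begin{equation}\label{eq:dec}
 R(z_t)^k=\lambda(t)^kP(t)+O(\rho^k)\qquad\text{uniformly in $t\in V$}.
\end{equation}
For small $t$, the eigenfunction $h_t=P(t)1/\int_YP(t)1\,\rd\mu$ has integral $1$, and $h_t\to1$ in $\cB$ as $t\to0$. Also, by \eqref{eq:Karamata},
\[
 \|R-R(z_t)\|\le C\sum_{j=1}^d\sum_{m\ge1}\frac{\min\{1,m|t_j|\}}{mb_m}=O(\omega(t)).
\]
Therefore, using \eqref{eq:charfn} in the last step,
\begin{equation}\label{eq:lambda}
\begin{split}
 1-\lambda(t)=\int_Y(R-R(z_t))h_t\,\rd\mu
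 &=\sum_{j=1}^d\sum_{m\ge1}r_{j,m}(1-e^{imt_j})+o(\omega(t))\\
 &=\sum_{j=1}^d\beta_je^{-i\sgn(t_j)\pi\alpha/2}\kappa(t_j)+o(\omega(t)).
\end{split}
\end{equation}
Under the hypothesis of (2) we have $k\kappa(s_j/n)\to w|s_j|^\alpha$. Hence $k(1-\lambda(s/n))\to w\Psi(s)$, and (2) follows from \eqref{eq:dec}.

Since $\cos(\pi\alpha/2)>0$, \eqref{eq:lambda} also gives $|\lambda(t)|\le e^{-c\omega(t)}$ near $0$. Shrink $V$ so that this bound holds on $V$, so that $P(t)$ is bounded on $V$, and so that $\|(I-P)P(t)\|\le1/8$ on $V$. By aperiodicity, each point of the compact set $[-\pi,\pi]^d\setminus V$ has a neighborhood on which some fixed power of $R(z_t)$ has norm below $1/2$. So, after increasing $\rho<1$, we have $\|R(z_t)^k\|=O(\rho^k)$ uniformly on this set. Together with \eqref{eq:dec}, this proves (1) and (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:LLT}]
Fourier inversion in \eqref{eq:gf} gives
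\[
 n^dT_\bfm(k)=\frac1{(2\pi)^d}\int_{[-\pi n,\pi n]^d}e^{-is\cdot\bfm/n}R(z_{s/n})^k\,\rd s.
\]
Put $y=k/b_n$. By Lemma \ref{Lem:spec}(1) and \eqref{eq:Potter}, the integrand has norm at most
\[
 C\prod_{j=1}^d\exp\big(-cy\min\{|s_j|,|s_j|^{\alpha/2}\}\big).
\]
Now \eqref{eq:LLT} follows from \eqref{eq:psi}, Lemma \ref{Lem:spec}(2) and dominated convergence. The integral of the majorant over $\bR^d$ is at most $C(y^{-1}+y^{-2/\alpha})^d$, which is $O(y^{-d})$ for $y\ge\varepsilon$. The sum defining $\tau_k(n)$ has at most $n^{d-1}$ terms, so \eqref{eq:large-k} follows.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:LLD}}\label{subsec:LLD}

We first bound the total mass of $\tau_k$. The next statement is the untruncated case of \cite[Lemma 5.5]{AS}; in one variable it is due to Gou\"ezel \cite[Lemma 3.1]{Gou11}.

\begin{Lem}\label{Lem:mass}
$M:=\sup_{k\ge0}\sum_{n\ge0}\tau_k(n)$ is finite.
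\end{Lem}

\begin{proof}
For a power series $H(z)=\sum_\bfm H_\bfm z^\bfm$ with coefficients in $\LB$, write $\|H\|_A=\sum_\bfm\|H_\bfm\|$. When this is finite, write also $\|H\|_\infty=\sup_t\|H(z_t)\|$. Both norms are submultiplicative, and $\|H_\bfm\|\le\|H\|_\infty\le\|H\|_A$. We know that $\|R(z)\|_A<\infty$, and we must bound $\|R(z)^k\|_A$.

Since $PT_\bfm(k)u=\int_{\{\bfS(\varphi_k)=\bfm\}}u\,\rd\mu$ and $\|u\|_{L^\infty}\le\|u\|_{\cB}$, we have
\[
 \|PR(z)^k\|_A\le\|1\|_{\cB}\sum_\bfm\mu[Y\cap\{\bfS(\varphi_k)=\bfm\}]=\|1\|_{\cB}.
\]
Take $l$ from Lemma \ref{Lem:spec}(3) and let $H=(I-P)R(z)^l$, so that $\|H\|_\infty\le1/4$. For $k\ge l$,
\[
 R(z)^k=PR(z)^k+HR(z)^{k-l}.
\]
Iterating this until the last exponent drops below $l$, we get, for every $k$,
\begin{equation}\label{eq:iterate}
 \|R(z)^k\|_A\le\Big(\|1\|_{\cB}+\max_{0\le i<l}\|R(z)^i\|_A\Big)\sum_{N\ge0}\|H^N\|_A.
\end{equation}

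It remains to see that the last series converges. Choose $D$ with $\sum_{|\bfm|>D}\|H_\bfm\|\le1/4$. Split $H$ into blocks: the polynomial $\sum_{|\bfm|\le D}H_\bfm z^\bfm$, and the individual terms $H_\bfm z^\bfm$ with $|\bfm|>D$. The $\|\cdot\|_\infty$-norms of the blocks add up to at most $1/2+1/4$. A product of $N$ blocks is a monomial times a polynomial of degree at most $DN$. It therefore has at most $(DN+1)^d$ nonzero coefficients, each bounded by the product of the $\|\cdot\|_\infty$-norms of the factors. Summing over all such products gives $\|H^N\|_A\le(DN+1)^d(3/4)^N$, which is summable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:LLD}]
By \eqref{eq:gf}, $T_\bfm(k)$ is the sum of the products $T_{\bfm_1}(1)\cdots T_{\bfm_k}(1)$ over $\bfm_1+\dots+\bfm_k=\bfm$. Multiply each product by $|\bfm|+k=\sum_{i=1}^k(|\bfm_i|+1)$. For each $i$, sum the factors on either side of the $i$th one. This gives
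\[
 (|\bfm|+k)\,T_\bfm(k)=\sum_{i=1}^k\ \sum_{\mathbf a+\mathbf a'+\mathbf a''=\bfm}
 (|\mathbf a'|+1)\,T_{\mathbf a}(i-1)\,T_{\mathbf a'}(1)\,T_{\mathbf a''}(k-i).
\]
Taking norms and summing over $|\bfm|=n-k$, we obtain
\begin{equation}\label{eq:sizebias}
 n\tau_k(n)\le\sum_{i=1}^k\ \sum_{n_1+n_2+n_3=n}\tau_{i-1}(n_1)\cdot n_2\tau_1(n_2)\cdot\tau_{k-i}(n_3).
\end{equation}
Here $\tau_1(1)=\|R_{0,0}\|$ and $\tau_1(m)=\sum_j\|R_{j,m-1}\|$ for $m\ge2$. Hence $m\tau_1(m)\le C/b_m$.

Let $k\ge1$ and $K\ge1$, and suppose that
\begin{equation}\label{eq:hyp}
 m\tau_{k'}(m)\le K\qquad\text{for all $0\le k'<k$ and all $m\ge0$}.
\end{equation}
Fix $i$ in \eqref{eq:sizebias}. In each term, one of $n_1,n_2,n_3$ is at least $n/3$. By Lemma \ref{Lem:mass}, the terms with $n_2\ge n/3$ add up to at most
\[
 M^2\sup_{m\ge n/3}m\tau_1(m)\le\frac{C}{b_n}.
\]
By \eqref{eq:hyp}, Lemma \ref{Lem:mass} and \eqref{eq:Karamata}, the terms with $n_1\ge n/3$ add up to at most
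\[
 \frac{3K}n\,M\sum_{m\le n}m\tau_1(m)\le\frac{CK}{b_n},
\]
and so do those with $n_3\ge n/3$. Thus there is a constant $C_0$, independent of $K$, $k$ and $n$, such that \eqref{eq:hyp} implies
\begin{equation}\label{eq:step}
 n\tau_k(n)\le C_0K\,\frac{k}{b_n}\qquad\text{for all $n\ge1$}.
\end{equation}

Now use \eqref{eq:large-k} with $\varepsilon=1/C_0$ to fix $K\ge1$ such that $n\tau_k(n)\le K$ whenever $k\ge b_n/C_0$. Hypothesis \eqref{eq:hyp} holds for $k=1$, because $m\tau_0(m)=0$. Suppose it holds for $k$. Then $n\tau_k(n)\le K$ for every $n$: by \eqref{eq:step} if $k<b_n/C_0$, and by the choice of $K$ otherwise. So \eqref{eq:hyp} holds for $k+1$. By induction, \eqref{eq:hyp} and hence \eqref{eq:step} hold for all $k$.
\end{proof}

\section{Proof of Theorem \ref{Thm:main}}\label{sec:proof}

For use in the next section, we let the test function vary with $n$. Let $g_n$ be uniformly bounded functions converging to $g$ uniformly on compact sets. We show that
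\begin{equation}\label{eq:varying}
 \frac{\Gamma(\alpha)n}{b_n}T_{n,g_n}\to\bE[g(U,W)]P\qquad\text{in $\LB$}.
\end{equation}
The theorem is the case $g_n=g$.

For $w>0$, put $k=\lceil wb_n\rceil$ and
\[
 G_n(w)=n\sum_{|\bfm|=n-k}g_n\Big(\frac\bfm n,\frac k{b_n}\Big)T_\bfm(k).
\]
This is a step function of $w$ with steps of length $1/b_n$, so $(n/b_n)T_{n,g_n}=\int_0^\infty G_n(w)\,\rd w$. Proposition \ref{Prop:LLD} for $k\le b_n$, and \eqref{eq:large-k} for $k\ge b_n$, give
\begin{equation}\label{eq:dom}
 n\tau_k(n)\le C\min\{1,(b_n/k)^d\}.
\end{equation}
Hence $\|G_n(w)\|\le C\min\{1,w^{-d}\}$, which is integrable because $d\ge2$.

For fixed $w$ we have $k/b_n\to w$ and $k/n\to0$. The sum defining $G_n(w)$ has at most $n^{d-1}$ terms, so \eqref{eq:LLT} yields
\[
 G_n(w)=\frac1{n^{d-1}}\sum_{|\bfm|=n-k}g\Big(\frac\bfm n,w\Big)\psi_w\Big(\frac\bfm n\Big)P+o(1)
 \to\Big(\int_\Delta g(x,w)\psi_w(x)\,\rd x\Big)P.
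\]
The last step is the convergence of Riemann sums: $g(\cdot,w)\psi_w$ is uniformly continuous on $[0,1]^d$, and $\bfm/n$ is within $k/n$ of the grid point $\bfm/(n-k)\in\Delta$. Dominated convergence and \eqref{eq:BPY} now give \eqref{eq:varying}. \qed

\section{Proof of Theorem \ref{Thm:ext}}\label{sec:proof2}

As in \cite[Section 10]{MT12} and \cite[Section 7]{AS}, we decompose according to the first entrance into $Y$. Put $\sigma_n=\sum_{k\ge0}\tau_k(n)$. Then $\sigma_0=1$, and \eqref{eq:dom} and \eqref{eq:Karamata} give
\begin{equation}\label{eq:sigma}
 \sigma_n\le C\frac{b_n}n,\qquad\sum_{i=0}^n\sigma_i\le Cb_n\qquad(n\ge1).
\end{equation}
The expression in the theorem equals $(\Gamma(\alpha)n/b_n)\sum_{j,m}Z_{n,j,m}$, where
\[
 Z_{n,j,m}=1_YL^n\Big[g\Big(\frac{\bfS(n)}n,\frac{S_Y(n)}{b_n}\Big)1_{X_{j,m}}u\Big].
\]
We have $Z_{n,j,m}=0$ for $m>n$, and $Z_{n,0,0}=T_{n,g}v_{0,0}$. Let $e_j$ be the $j$th unit vector. For $1\le m\le n$, on $X_{j,m}$ we have
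\[
 \bfS(n)=(m-1)e_j+\bfS(n-m)\circ f^m,\qquad S_Y(n)=1+S_Y(n-m)\circ f^m.
\]
So $Z_{n,j,n}$ is $v_{j,n}$ times a value of $g$. For $1\le m<n$, \eqref{eq:TL} gives $Z_{n,j,m}=T_{n-m,h}v_{j,m}$ with
\[
 h(x,w)=g\Big(\frac{(n-m)x+(m-1)e_j}n,\ \frac{b_{n-m}w+1}{b_n}\Big).
\]
In all cases with $m\le n$,
\[
 \|Z_{n,j,m}\|_{\cB}\le(\sup|g|)\,\sigma_{n-m}\|v_{j,m}\|_{\cB}.
\]

For fixed $j$ and $m$, the functions $h$ converge to $g$ uniformly on compact sets as $n\to\infty$, and $n/b_n\sim(n-m)/b_{n-m}$. Hence \eqref{eq:varying} gives
\[
 \frac{\Gamma(\alpha)n}{b_n}Z_{n,j,m}\to\bE[g(U,W)]\,Pv_{j,m}=\bE[g(U,W)]\int_{X_{j,m}}u\,\rd\mu\qquad\text{in $\cB$}.
\]
For $m\le n/2$, \eqref{eq:sigma} bounds the norm of the left-hand side by $C\|v_{j,m}\|_{\cB}$, which is summable. By dominated convergence, the sum over $m\le n/2$ tends to $\bE[g(U,W)]\int_Xu\,\rd\mu$. By \eqref{eq:sigma} again, the sum over $m>n/2$ has norm at most
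\[
 C\,\frac n{b_n}\Big(\sup_{j,\ m>n/2}\|v_{j,m}\|_{\cB}\Big)\sum_{i=0}^n\sigma_i
 \le Cn\sup_{j,\ m>n/2}\|v_{j,m}\|_{\cB},
\]
which tends to $0$ because $\|v_{j,m}\|_{\cB}=o(1/m)$. \qed

\end{document}
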